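\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ex}{\mathbb E}

\title[An elementary inequality for induced pentagons]
{Elementary bounds and rigidity for induced pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof that a graph with \(m\) edges has at most
\[
 \frac{8}{3\sqrt6}\left(\frac m5\right)^{5/2}
\]
induced pentagons. The constant is \(1.0886\ldots\). The sharp constant,
found by Xu with a computer-assisted proof, is \(1.0606\ldots\). Our bound
comes from a weighted inequality with one additional parameter, a
normalized mean codegree \(\eta\). Its equality cases are the balanced
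blow-ups of the pentagon and of the Clebsch graph. The inequality gives
Xu's theorem, including the extremal graphs, whenever \(\eta\) lies outside
the interval \((1,1.3027\ldots)\). Inside that interval it loses less than
\(2.7\%\), so we do not reprove Xu's theorem in full. The proofs use only
double counting and Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction and results}

How many induced pentagons can a graph with \(m\) edges contain? Wang,
Zhao, and Lu~\cite{Wang} and Chao, Cohen Antonir, Li, and Yu~\cite{Chao}
conjectured the answer \((1+o(1))(m/5)^{5/2}\), given by blow-ups of
\(C_5\). An entropy argument bounds the count by twice this value
\cite[Theorem~1.8]{Chao}. Xu~\cite{Xu} disproved the conjecture and found
the true constant. The extremal graphs are blow-ups of the Clebsch graph,
whose pentagons had been counted by Davey, Hurley, de Joannis de Verclos,
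Kang, and Volec~\cite{Davey} in work on a bounded-degree problem.

For a finite simple graph \(H\) with vertex weights \(x_v\ge0\), put
\[
 E=\sum_{uv\in E(H)}x_ux_v,\qquad
 C=\sum_{H[S]\cong C_5}\ \prod_{v\in S}x_v,\qquad
 c_*=\frac3{50\sqrt{10}}.
\]
Vertices of weight zero are deleted throughout. A blow-up is
\emph{balanced} if all its classes have the same total weight.

Let \(s_1,\dots,s_4\) be a basis of \(\mathbb F_2^4\), and let \(s_5\) be
their sum. The Clebsch graph joins two elements of \(\mathbb F_2^4\) when
they differ by some \(s_i\), so it has forty edges. In a closed walk, all
five generators occur with the same parity. Hence there are no triangles,
there are \(16\cdot5!/10=192\) pentagons, and distinct nonadjacent vertices
have exactly two common neighbors.

\begin{theorem}[Xu {\cite[Theorem~1.1]{Xu}}]\label{thm:xu}
Every weighted graph satisfies \(C\le c_*E^{5/2}\). When \(E>0\), the
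equality cases are the balanced Clebsch blow-ups with isolated vertices
added.
\end{theorem}

The proof in~\cite{Xu} passes to an extremal graphon and applies a flag
algebra identity with \(184\) squares, checked by computer on the
\(1{,}044\) graphs of order seven. We know of no other proof.

Our aim was a short proof that can be checked by hand, and \emph{we achieve
it only in part}. We prove Theorem~\ref{thm:xu} up to a factor
\(1.0264\ldots\) for all weighted graphs. We prove it exactly, with its
equality cases, outside an explicit range of one parameter. No result
of~\cite{Xu} is used.

To define the parameter, suppose that \(C>0\). A \emph{labeled pentagon} is
a tuple \(P=(v_1,\dots,v_5)\) in which \(v_i\sim v_j\) exactly when
\(j=i\pm1\). Indices are read modulo five. The entries of such a tuple are
necessarily distinct, so each induced pentagon has ten labelings. Choose
\(P\) at random with probability \(x_{v_1}\cdots x_{v_5}/(10C)\). This law
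is invariant under rotating and reflecting the labels.

Write \(|S|\) for the total weight of a vertex set \(S\). Let \(Y_i\) be the
set of vertices whose substitution for \(v_i\) gives a labeled pentagon.
It contains \(v_i\) and depends only on the other four entries. Put
\[
 y_i=|Y_i|,\qquad h=\exp(\Ex\log y_i),\qquad \eta=h\sqrt{10/E}.
\]
By symmetry, \(h\) does not depend on \(i\).

\begin{theorem}[Codegree bound and equality]\label{thm:main}
Every weighted graph with \(C>0\) satisfies
\begin{equation}\label{eq:main}
 \frac{5C}{Eh}+h^2\le\frac{2E}5,
 \qquad\text{equivalently}\qquad
 C\le\frac{\eta(4-\eta^2)}3\,c_*E^{5/2}.
\end{equation}
Equality holds exactly when the nonisolated vertices form a balanced
blow-up of \(C_5\) or of the Clebsch graph.
\end{theorem}

With class weight \(a\), these two blow-ups have
\begin{equation}\label{eq:examples}
 (E,C,h,\eta)=(5a^2,a^5,a,\sqrt2)
 \quad\text{and}\quad(40a^2,192a^5,2a,1).
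\end{equation}

\begin{corollary}[Bounds in terms of the edge weight]\label{cor:main}
Put \(\eta_1=(\sqrt{13}-1)/2=1.3027\ldots\).
\begin{enumerate}
\item[(i)] Every weighted graph satisfies
\(C\le\frac{16}{9\sqrt3}\,c_*E^{5/2}\).
\item[(ii)] If \(C>0\) and \(\eta\notin(1,\eta_1)\), then
\(C\le c_*E^{5/2}\). Equality holds exactly when the nonisolated vertices
form a balanced Clebsch blow-up.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume \(C>0\). The function \(F(\eta)=\eta(4-\eta^2)/3\) on
\((0,\infty)\) has maximum \(F(2/\sqrt3)=16/(9\sqrt3)\), which gives (i).
The factorization
\[
 3\bigl(1-F(\eta)\bigr)=(\eta-1)(\eta^2+\eta-3)
\]
shows that \(F\le1\) outside \((1,\eta_1)\). This gives the bound in (ii),
and equality there forces equality in \eqref{eq:main}. Of the two examples
in \eqref{eq:examples}, only the second has \(C=c_*E^{5/2}\).
\end{proof}

Part (ii) applies, for instance, if the ends of every induced four-vertex
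path have common neighborhood of weight at most \(\sqrt{E/10}\). This
class contains the extremal graphs. In the notation of~\cite{Chao},
part (i) and the Clebsch construction give
\[
 0.0335\ldots=\frac3{40\sqrt5}\le\operatorname{eind}(C_5)
 \le\frac2{15\sqrt{15}}=0.0344\ldots.
\]
The best earlier computer-free upper bound known to us is
\(1/\sqrt{250}=0.0632\ldots\), from~\cite{Chao}.

The method has several precedents. Bounding induced cycles by building
them step by step goes back to Pippenger and Golumbic~\cite{PG}. Kr\'al',
Norin, and Volec~\cite{KNV} average the numbers of choices over the
labelings of one cycle and bound the contribution of each vertex. Wang,
Zhao, and Lu~\cite{Wang} do the same with edges for even cycles.
Lemma~\ref{lem:p} and the scheme of Lemma~\ref{lem:cover} follow these
arguments. Taking a conditionally independent copy of a vertex, as in
Lemma~\ref{lem:q}, is a standard device in entropy proofs; see
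Szegedy~\cite{Szegedy}. At equality we follow the order of~\cite{Xu}:
first triangles, then degrees and codegrees, and finally the labeling of
the Clebsch graph by pairs.

The proof attaches two edge counts, \(p\) and \(q\), to a labeled pentagon.
The first counts the extensions of its first edge to an induced path.
Over the ten labelings, these counts use each edge at most four times.
The new ingredient is the second count \(q\). It can be added without
raising this multiplicity, and its mean is at least \(h^2\).
Section~2 proves \eqref{eq:main}, and Sections~3 and~4 treat equality.

\section{Two edge counts at a random pentagon}

For a labeled pentagon \(P\), define
\[
 \begin{gathered}
 A=N(v_2)\setminus N(v_1),\qquad B=N(v_1)\setminus N(v_2),\\
 U=V(H)\setminus\bigl(N(v_1)\cup N(v_2)\bigr).
 \end{gathered}
\]
Thus \(v_3\in A\), \(v_4\in U\), and \(v_5\in B\). Set
\[
 p(P)=\sum_{\substack{a\in A,\ w\in U\\ a\sim w}}x_ax_w,\qquad
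 q(P)=\sum_{\substack{a\in A\cap N(v_4),\ w\in U\cap N(v_3)\\ a\sim w}}x_ax_w.
\]
Both sums contain the pair \((v_3,v_4)\), so both are positive.

\subsection{An upper bound for the sum}

\begin{lemma}[Edge multiplicity]\label{lem:cover}
We have \(\Ex p+\Ex q\le2E/5\).
\end{lemma}

\begin{proof}
Fix \(P\) and an edge \(f\) of \(H\), which may meet \(P\). Let \(k_i\) be
the number of ends of \(f\) adjacent to \(v_i\). For \(\sigma=\pm1\),
consider the labeling \((v_i,v_{i+\sigma},\dots,v_{i+4\sigma})\). Its sum
\(p\) contains \(f\) once if \(k_i=0\) and \(k_{i+\sigma}=1\), and otherwise
does not contain \(f\). Its sum \(q\) can contain \(f\) only if, in
addition, \(k_{i+2\sigma}\) and \(k_{i+3\sigma}\) are positive.

Let \(\nu_P(f)\) be the number of these twenty sums that contain \(f\). If
all \(k_i\) are zero, or all are positive, then \(\nu_P(f)=0\). Otherwise
the indices with \(k_i>0\) form one or two maximal arcs of the cycle. Each
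arc is entered from a zero by exactly two labelings.

With one arc, only two labelings contribute, so \(\nu_P(f)\le4\). With two
arcs, at most three indices are positive in all, so each arc has at most
two indices. Then no sum \(q\) contains \(f\), and again \(\nu_P(f)\le4\).

The ten values of \(p+q\) therefore add up to at most \(4E\). Now average
over \(P\).
\end{proof}

\subsection{Lower bounds for the two counts}

\begin{lemma}[Path extensions]\label{lem:p}
We have \(\Ex p\ge5C/(Eh)\).
\end{lemma}

\begin{proof}
The value of \(p\) depends only on \(v_1,v_2\), and \(y_5\) depends only on
\(v_1,\dots,v_4\). In the sum below, summation over \(v_5\) cancels
\(y_5\). The pairs \((v_3,v_4)\) then have weight at most \(p\), and the
pairs \((v_1,v_2)\) have weight at most \(2E\). Hence
\begin{equation}\label{eq:p}
 \Ex\frac1{p\,y_5}
 =\frac1{10C}\sum_P\frac{x_{v_1}\cdots x_{v_5}}{p\,y_5}
 \le\frac{E}{5C}.
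\end{equation}
Two applications of Jensen's inequality give
\[
 \log\Ex p\ge\Ex\log p=\Ex\log(p\,y_5)-\log h\ge\log\frac{5C}{Eh}.
 \qedhere
\]
\end{proof}

\begin{lemma}[Reflection]\label{lem:q}
We have \(\Ex q\ge h^2\).
\end{lemma}

\begin{proof}
For \(w\in U\), put
\[
 \alpha(w)=|A\cap N(v_4)\cap N(w)|,\qquad
 \beta(w)=|B\cap N(v_4)\cap N(w)|.
\]
Then \(q=\sum_{w\in U\cap N(v_3)}x_w\alpha(w)\). Every term is positive,
because \(\alpha(w)\) counts \(v_3\).

Given \(P\), choose \(w\in Y_4=U\cap N(v_3)\cap N(v_5)\) with probability
\(x_w/y_4\). Both \(\alpha(w)\) and \(\beta(w)\) are then positive. The
reflection \(P\mapsto(v_2,v_1,v_5,v_4,v_3)\) preserves the law of
\((P,w)\) and exchanges \(\alpha\) with \(\beta\). Thus
\(\Ex\log\alpha(w)=\Ex\log\beta(w)\), and the random variable
\[
 T=\frac{y_4y_5}{q}\cdot\frac{\alpha(w)}{\beta(w)}
\]
satisfies \(\Ex\log T=2\log h-\Ex\log q\).

Condition on \(v_1,\dots,v_4\). This fixes \(q\) and the functions
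\(\alpha,\beta\). A possible pair \((v_5,w)\) now has probability
\(x_{v_5}x_w/(y_4y_5)\). For fixed \(w\), the possible vertices \(v_5\)
lie in \(B\cap N(v_4)\cap N(w)\), so their weight is at most
\(\beta(w)\). Therefore
\begin{equation}\label{eq:q}
 \Ex[T\mid v_1,\dots,v_4]
 \le\frac1q\sum_{w\text{ possible}}x_w\alpha(w)\le1.
\end{equation}
By Jensen's inequality, \(\Ex\log T\le0\). Hence
\(\log\Ex q\ge\Ex\log q\ge2\log h\).
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Insert Lemmas~\ref{lem:p} and~\ref{lem:q} into Lemma~\ref{lem:cover}. The
second form of \eqref{eq:main} follows on substituting
\(h=\eta\sqrt{E/10}\).
\end{proof}

\section{Excluding triangles at equality}

From now on, assume equality in \eqref{eq:main}. Equality then holds in
all three lemmas of Section~2.

\begin{lemma}[Equality conditions]\label{lem:equality}
The following statements hold.
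\begin{enumerate}
\item[(a)] Every edge lies in an induced pentagon. For every induced
four-vertex path, the vertices completing it to an induced pentagon have
total weight \(h\).
\item[(b)] Every \(P\) has \(q(P)=h^2\), and \(\alpha(w)=\beta(w)\) for all
\(w\in U\cap N(v_3)\).
\item[(c)] For every \(P\) and every edge \(f\), the indices with \(k_i>0\)
form either two arcs, or one arc of three or four indices. In both cases
\(k_i=1\) at each end of each arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Equality in \eqref{eq:p} says that every edge, and every induced
four-vertex path, extends to an induced pentagon. Equality in the two
Jensen steps of Lemma~\ref{lem:p} makes \(p\) and \(p\,y_5\) constant.
Thus \(y_5\) is identically \(h\), which proves (a).

In Lemma~\ref{lem:q}, equality forces \(q=h^2\) and \(T=1\) identically.
Equality in \eqref{eq:q} then shows that every \(w\in U\cap N(v_3)\) is
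possible for some \(v_5\). Since \(y_4=y_5=h\), the identity \(T=1\) reads
\(\alpha(w)=\beta(w)\). Neither side depends on \(v_5\), so (b) follows.

Finally, \(\nu_P(f)=4\) for all \(P\) and \(f\). With two arcs, all four
entering labelings must contribute to \(p\). With one arc, both entering
labelings must contribute to \(q\). This gives (c).
\end{proof}

\begin{proposition}\label{prop:triangles}
The graph \(H\) is triangle-free.
\end{proposition}

\begin{proof}
Otherwise, by (a), there are a labeled pentagon \(P\) and a vertex \(w\)
adjacent to \(v_1\) and \(v_2\). For the edge \(f=wv_1\), we have
\(k_5\ge1\), \(k_1=1\), and \(k_2=2\). By (c), the index \(2\) is not the
end of an arc, so the positive indices form the arc \(5,1,2,3\), and
\(k_3=k_5=1\). Hence \(w\sim v_3\) and \(w\not\sim v_5\).

The reflected argument, applied to \(wv_2\), gives \(w\sim v_5\) and
\(w\not\sim v_3\). This is a contradiction.
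\end{proof}

\section{Classification of equality}

Delete the isolated vertices and scale the weights so that \(h=2\). Write
\(d(u)=|N(u)|\) and \(c(u,v)=|N(u)\cap N(v)|\). Every five-cycle of a
triangle-free graph is induced, so Lemma~\ref{lem:equality}(a) gives
\begin{equation}\label{eq:codegree}
 c(u,v)=2\quad\text{if \(u,v\) are the ends of an induced four-vertex path}.
\end{equation}

\subsection{The partition around a pentagon}

For a labeled pentagon \(P\), we now have
\(Y_i=N(v_{i-1})\cap N(v_{i+1})\) and \(|Y_i|=2\). Let \(Z_i\) consist of
the vertices whose only neighbor on \(P\) is \(v_i\). Let \(O\) consist of
those with no neighbor on \(P\). These eleven sets partition \(V(H)\), and
\begin{equation}\label{eq:degree}
 N(v_i)=Y_{i-1}\cup Y_{i+1}\cup Z_i,\qquad d(v_i)=4+|Z_i|.
\end{equation}
Each \(N(v_i)\) is independent. Lemma~\ref{lem:equality}(c) excludes edges
inside \(O\), between \(O\) and \(Z_i\), and between \(Z_i\) and
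\(Z_{i+1}\). Thus every edge has one of the types
\begin{equation}\label{eq:types}
 Y_iY_{i\pm1},\qquad Y_iZ_i,\qquad Y_iZ_{i\pm2},\qquad
 Z_iZ_{i\pm2},\qquad Y_iO.
\end{equation}

\begin{lemma}[Vertices with one neighbor on \(P\)]\label{lem:pendant}
Suppose that some \(Z_i\) is nonempty. Then, for every \(i\), we have
\(|Z_i|=1\), and the neighborhood of each \(z\in Z_i\) meets each of
\(Y_i,Y_{i-2},Y_{i+2},Z_{i-2},Z_{i+2}\) in weight one.
\end{lemma}

\begin{proof}
By rotation, consider \(z\in Z_3\), and put \(t_j=|N(z)\cap Y_j|\). We have
\(A\cap N(v_4)=Y_3\) and \(B\cap N(v_4)=Y_5\), so
Lemma~\ref{lem:equality}(b) gives \(t_3=t_5\). The reflection fixing
\(v_3\) gives \(t_3=t_1\). These numbers are positive because
\(z\sim v_3\).

Choose \(a\in N(z)\cap Y_1\). The paths \(z\,a\,v_5\,v_4\) and
\(z\,v_3\,v_4\,v_5\) are induced. By \eqref{eq:codegree},
\eqref{eq:degree}, and \eqref{eq:types},
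\[
 2=c(z,v_4)=t_3+t_5,\qquad 2=c(z,v_5)=t_1+|N(z)\cap Z_5|.
\]
Thus \(t_1=t_3=t_5=|N(z)\cap Z_5|=1\), and reflection gives
\(|N(z)\cap Z_1|=1\). This proves the assertion about neighborhoods. In
particular, \(d(z)=5\).

Counting the edge weight between \(Z_i\) and \(Z_{i+2}\) from both sides
gives \(|Z_i|=|Z_{i+2}|\). All five sets therefore have the same weight.
By \eqref{eq:degree}, we have shown that if one vertex of a pentagon has
degree greater than four, then its five vertices have equal degrees.

Apply this to the pentagon \((a,z,v_3,v_4,v_5)\), in which \(d(v_3)>4\).
It gives \(d(v_3)=d(z)=5\). Hence \(|Z_i|=1\) for all \(i\).
\end{proof}

\subsection{Identification of the two graphs}

\begin{proof}[Equality in Theorem~\ref{thm:main}]
Both blow-ups attain equality by \eqref{eq:examples}. For the converse we
distinguish two cases.

\emph{Case 1: the sets \(Z_i\) are empty for every pentagon.}
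Fix \(P\). A vertex \(w\in O\) would have a neighbor \(a\) in some
\(Y_i\). After \(v_i\) is replaced by \(a\), the vertex \(w\) would have
exactly one neighbor on the pentagon. Hence \(O\) is empty.

Similarly, if \(a\in Y_i\) and \(b\in Y_{i+1}\) were nonadjacent, the same
replacement would leave \(b\) with exactly one neighbor on the pentagon.
Thus \(H\) is a blow-up of \(C_5\) with classes \(Y_i\), each of weight
two.

\emph{Case 2: some \(P\) has a nonempty set \(Z_i\).}
By Lemma~\ref{lem:pendant}, each \(Z_i\) is completely joined to
\(Z_{i\pm2}\). A vertex of \(Z_i\) and a vertex of \(Z_{i\pm2}\) therefore
have disjoint neighborhoods in \(Y_i\). Both have weight one, so they
partition \(Y_i\). It follows that \(Y_i=X_i\sqcup X_i'\), with
\(|X_i|=|X_i'|=1\) and
\[
 N(z)\cap Y_i=X_i\quad(z\in Z_i),\qquad
 N(z)\cap Y_i=X_i'\quad(z\in Z_{i\pm2}).
\]

The sum \(q(P)=4\) counts the edges from \(Y_3\) to \(Y_4\cup Z_3\).
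Those to \(Z_3\) have weight one. By rotation, the edges between \(Y_i\)
and \(Y_{i+1}\) thus have weight three for every \(i\). None joins
\(X_i'\) to \(X_{i+1}'\), since both sets are completely joined to
\(Z_{i-2}\). The other three pairs of parts are therefore completely
joined.

Now let \(w\in O\), and put \(t_j=|N(w)\cap Y_j|\). If \(w\) has a
neighbor \(a\in Y_i\), the induced path \(w\,a\,v_{i+1}\,v_{i+2}\) gives
\begin{equation}\label{eq:outside}
 t_{i+1}+t_{i+3}=2.
\end{equation}
If \(a\in X_i\), then \(a\) is adjacent to all of \(Y_{i+1}\), so
\(t_{i+1}=0\). Then \(t_{i+3}=2\) and \(w\sim v_{i+3}\), contrary to
\(w\in O\). Hence \(N(w)\subseteq\bigcup_jX_j'\), and every \(t_j\) is at
most one. By \eqref{eq:outside}, \(t_i>0\) now implies \(t_{i+1}=1\).
Since \(w\) is not isolated, \(N(w)=\bigcup_jX_j'\).

For \(a\in X_1'\) and \(b\in X_2'\), the path \(a\,v_2\,v_1\,b\) is
induced, and \(N(a)\cap N(b)=Z_4\cup O\). So \eqref{eq:codegree} gives
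\(|O|=1\).

We have found sixteen independent classes of weight one, together with all
adjacencies between them. In the Clebsch graph, \(0\) is adjacent to the
\(s_i\), and \(s_i\) is also adjacent to the four sums \(s_i+s_j\) with
\(j\ne i\). Two such sums are adjacent exactly when their index pairs are
disjoint. The map
\[
 O\mapsto0,\qquad X_i'\mapsto s_i,\qquad
 X_i\mapsto s_{i-1}+s_{i+1},\qquad Z_i\mapsto s_{i-2}+s_{i+2}
\]
therefore identifies \(H\) as a balanced Clebsch blow-up.
\end{proof}

\begin{remark}[The remaining range]
Theorem~\ref{thm:main} shows that \eqref{eq:main} is strict when
\(1<\eta<\eta_1\), but gives no lower bound on the loss. To deduce
Theorem~\ref{thm:xu} in that range, one would have to improve the second
form of \eqref{eq:main} by more than the factor \(\eta(4-\eta^2)/3\), which
is at most \(1.0265\). We have not proved such an improvement. In this
range the sharp bound and the absence of further extremal graphs still
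rest on~\cite{Xu}.
\end{remark}

\end{document}
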